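\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Deterministic Procurements with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well a deterministic truthful mechanism can spend a fixed budget on
items whose costs are private. When the buyer's valuation is additive and each
seller has one unit, it has been known since 2011 that no such mechanism has an
approximation ratio below $1+\sqrt2\approx2.414$, and it has been open whether this
ratio can be attained. We show that it cannot: the ratio is at least $2.606$, already
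with eight sellers. The proof assumes nothing about the form or the running time of
the mechanism.

We then let each seller have up to $k$ units, and show that the optimal deterministic
ratio is $k+1+o(1)$. The lower bound of $k+1$ holds for bounded knapsack. The upper
bound holds for sub-additive valuations, and is achieved in polynomial time for
concave additive ones.
\end{abstract}

\section{Introduction}

A procurement game has one buyer and $m$ sellers. Seller $i$ privately knows the cost
$c_i$ of supplying a unit of his item. The buyer wants a valuable collection of units,
and his payments may not add up to more than a budget. For example, an agency with a
fixed grant may pay landowners to protect their plots, knowing what each plot is worth
to the public but not what it is worth to its owner. Such a buyer may be unable to
award contracts by lottery, and then he needs a {\em deterministic} mechanism.

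The most basic case is {\em knapsack}, where each seller has one unit and values add
up. Its optimal randomized ratio is $2$ \cite{CGL11,GJLZ20}. For deterministic
mechanisms, Chen, Gravin and Lu \cite{CGL11} proved a lower bound of $1+\sqrt2$. The
upper bound has come down from $5$ to $2+\sqrt2$ and then to $3$
\cite{Singer10,CGL11,GJLZ20}, but as far as we know no better lower bound has been
published. Is $1+\sqrt2$ the right answer?

A second gap appears when each seller has up to $k$ units. For concave additive
valuations, the deterministic bounds known to us are $k$ and $k+2+o(1)$
\cite{CC14,AKMST23}.

\subsection{Our main results}

There are three parts. The lower bounds are proved in the body of the paper, and the
mechanisms are analyzed in the appendix.

\paragraph{An impossibility result for knapsack.}
Our main result, proved in Section \ref{sec:imp}, answers the question above in the
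negative.

\smallskip\noindent
{\sc Theorem \ref{thm:knapsack}.} (rephrased) {\em Every deterministic, truthful,
budget-feasible mechanism for knapsack has approximation ratio at least $2.606$.}
\smallskip

The proof shares a standard fact with the multi-unit lower bounds of Chan and Chen
\cite{CC14}. A seller who is paid for selling at a high cost must be paid as much at
every lower cost, where the optimum is larger and the money is needed elsewhere. They
apply this along a ladder of costs of a single seller. Our ladder runs over
several sellers, each cheaper and less valuable than the one before, so that whichever
rung the mechanism buys, the next rung can be used against it.

Having several sellers creates a new difficulty. The mechanism can use one seller's bid
to divide the budget between two others, so changing one bid may change everybody's
allocation. We use Ramsey's theorem to find costs on which the winners depend only on
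an ordering of the sellers. Truthfulness and the budget then become a rule for
rewriting orderings, and a few applications of the rule give a contradiction.

\paragraph{The optimal ratio for sellers with $k$ units.}
A simpler ladder raises the multi-unit lower bound, and a mechanism matches it up to
an additive term that vanishes as $k$ grows.

\smallskip\noindent
{\sc Theorems \ref{thm:k} and \ref{thm:add}.} (rephrased) {\em No deterministic
mechanism has ratio below $k+1$ for bounded knapsack. A deterministic polynomial-time
mechanism has ratio $k+1+O(\frac{\log k}{k})$ for concave additive valuations.}
\smallskip

The mechanism uses the harmonic bound of \cite{CC14} on the thresholds of the greedy
algorithm, applied to each seller separately.

\paragraph{Sub-additive valuations.}
If running time is ignored, additivity is not needed.

\smallskip\noindent
{\sc Theorem \ref{thm:sub}.} (rephrased) {\em A deterministic mechanism has ratio
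$k+1+O(\frac{\log k}{k})$ for valuations that are sub-additive over units.}

\subsection{Related work}

Singer \cite{Singer10} introduced budget-feasible mechanisms and proved a deterministic
lower bound of $2$. The closest work to Theorem \ref{thm:knapsack} is \cite{CGL11},
whose instance has three sellers with values $\sqrt2,1,1$. We keep two of its devices:
a pair of small sellers of equal value, and lowering the cost of a winner who has used
up the budget. In \cite{GJLZ20} the ratio $3$ is shown to be tight against the
{\em fractional} optimum. That lower bound does not apply to the integral optimum,
which is the usual benchmark and ours.

Multi-unit procurements were studied in \cite{CC14} in terms of the total number $n$ of
units. There the optimal ratio for concave additive valuations is $\Theta(\log n)$ when
the budget holds in expectation, and a single seller forces ratio $n$ on deterministic
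mechanisms. In \cite{AKMST23} the authors consider $k$ units per seller, and also
obtain a constant ratio when every seller's whole supply is affordable. We do not make
that assumption. Large markets are studied in \cite{AGN14}, and sellers with several
different items in \cite{NPS25}.

For single-unit sub-additive valuations, a polynomial-time constant approximation with
demand queries was given in \cite{ABLMVZ26}. Section \ref{sec:sub} borrows two ideas
from that work: smoothing a sub-additive function into a self-bounding one, and
maximizing a potential that keeps payments below marginal contributions.

Finally, the use of Ramsey's theorem to make an algorithm depend only on the order of
its inputs is classical \cite{Yao81,MSM85}.

\subsection{Open problems}

We do not determine the optimal deterministic ratio for knapsack. By Theorem
\ref{thm:knapsack} and \cite{GJLZ20} it lies between $2.606$ and $3$.

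For $k$ units, we do not know whether the ratio is exactly $k+1$ once $k$ is large.
Theorem \ref{thm:knapsack} shows that it is not when $k=1$. It is also open whether
Theorem \ref{thm:sub} can be achieved with polynomially many demand queries.

\section{Procurement Games}

Seller $i\in[m]$ has $n_i\le k$ indivisible units and a private cost $c_i\ge0$ per
unit. An {\em allocation} is an integer vector $A=(a_1,\dots,a_m)$ with
$0\le a_i\le n_i$, and its cost is $c(A)=\sum_i c_ia_i$. Seller $i$ {\em wins} if
$a_i\ge1$ and {\em loses} otherwise. We write $e_i$ for one unit of seller $i$.

The buyer has a public monotone valuation $V$ with $V(0)=0$, and his budget is scaled
to $1$. An allocation is {\em affordable} if $c(A)\le1$. For a set $S$ of sellers,
$\OPT(S)$ is the largest value of an affordable allocation that uses only $S$, and
$\OPT=\OPT([m])$.

\paragraph{The solution concept.}
A deterministic mechanism maps bids to an allocation $A$ and payments $P_i\ge0$. Seller
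$i$'s utility is $P_i-a_ic_i$. The mechanism is {\em truthful} if bidding $c_i$ is a
dominant strategy, {\em individually rational} if this bid gives non-negative utility,
and {\em budget-feasible} if $\sum_iP_i\le1$ at every profile.

\begin{definition}
A deterministic mechanism is a {\em $\rho$-approximation} for a class of games if, in
each game of the class, it has these three properties and $\OPT\le\rho V(A)$ at every
cost profile.
\end{definition}

\paragraph{Classes of valuations.}
A valuation is {\em concave additive} if $V(A)=\sum_i\sum_{s\le a_i}v_{is}$ with
$v_{i1}\ge v_{i2}\ge\dots\ge0$. These numbers are listed in the input. In
{\em bounded knapsack} all units of a seller have the same value, and {\em knapsack} is
the case $k=1$.

A valuation is {\em sub-additive} if $V(A+A')\le V(A)+V(A')$ whenever $A+A'$ is an
allocation. Concave additive valuations have this property. Unlike the definition in
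\cite{CC14}, it also constrains units of the same seller.

\paragraph{Thresholds.}
An allocation rule is {\em monotone} if each $a_i$ is non-increasing in $c_i$. The
{\em threshold} of the $s$-th unit of seller $i$ is the supremum of the bids at which
he sells at least $s$ units. A monotone rule with finite thresholds becomes truthful
and individually rational when each unit bought is paid its threshold
\cite{Myerson81,AT01}. Equivalently,
\begin{equation}\label{eq:pay}
P_i=c_ia_i(c)+\int_{c_i}^{\infty}a_i(t,c_{-i})\,dt.
\end{equation}
Our mechanisms use these payments.

\section{Impossibility results for knapsack and bounded knapsack}\label{sec:imp}

In this section we fix a deterministic mechanism that is truthful, individually
rational and budget-feasible. We use truthfulness only through the following standard
fact.

\begin{observation}\label{obs}
Suppose that $c_i\le c_i'$ and seller $i$ wins at $(c_i',c_{-i})$. Then at $c$ he sells
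some number $a\ge1$ of units and is paid at least $c_i'+(a-1)c_i$.
\end{observation}
\begin{proof}
If $c_i=c_i'$ this is individual rationality. Otherwise let $(a,P)$ and $(a',P')$ be his
sales and payments at the two bids. Truthfulness gives $P-ac_i\ge P'-a'c_i$ and
$P'-a'c_i'\ge P-ac_i'$, and adding these gives $a\ge a'\ge1$. Since $P'\ge a'c_i'$, the
first inequality also gives $P-ac_i\ge a'(c_i'-c_i)\ge c_i'-c_i$.
\end{proof}

\subsection{Patterns}

Consider a knapsack game. A {\em pattern} is a list of all $m$ sellers in some order,
with bars over some of them. Sellers with a bar are {\em expensive}, and the others are
{\em cheap}. To turn a pattern into a cost profile, choose $m$ distinct {\em tags} from
$\{4^{-1},4^{-2},\dots\}$ and assign them to the list in increasing order. A cheap
seller with tag $t$ has cost $t$, and an expensive one has cost $1-t$. Thus moving to
the right raises the cost of a cheap seller and lowers that of an expensive one.

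Two facts will be used repeatedly.
\begin{itemize}
\item At most one expensive seller wins, because each costs at least $3/4$.
\item An expensive seller and all cheap sellers to his left are affordable together,
because each tag exceeds the sum of all smaller tags.
\end{itemize}

\begin{lemma}\label{lem:ramsey}
There is an infinite set $T$ of tags such that, for every pattern, the set of winners is
the same for all choices of tags from $T$.
\end{lemma}
\begin{proof}
Ramsey's theorem \cite{Ramsey30} says that if the $m$-element subsets of an infinite set
are colored with finitely many colors, then some infinite subset has all its
$m$-element subsets of one color. Color each set of $m$ tags by the function that sends
every pattern to its set of winners under those tags. There are finitely many such
functions.
\end{proof}

From now on all tags come from $T$, so we may speak of the winners of a pattern.

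\begin{definition}
Let $e$ be expensive and $z$ be cheap in a pattern $\pi$. An {\em $(e,z)$-shift} of
$\pi$ is a pattern obtained by the following two steps.
\begin{enumerate}
\item Move $z$ zero or more places to the right, so that he ends up to the right of
$\bar e$.
\item Either move $\bar e$ zero or more places to the right, or remove his bar and put
him anywhere.
\end{enumerate}
\end{definition}

In the second step $\bar e$ may pass $z$ again. In particular, moving $z$ rightwards
until he stands immediately to the left of $\bar e$ gives an $(e,z)$-shift.

\begin{lemma}\label{lem:shift}
If $e$ wins in $\pi$, then $z$ loses in every $(e,z)$-shift $\pi'$ of $\pi$.
\end{lemma}
\begin{proof}
Write one list containing the places of the other sellers and both the old and the new
places of $e$ and $z$. Assign increasing tags from $T$ to this list. We obtain profiles
$c$ and $c'$, with patterns $\pi$ and $\pi'$, that agree outside $\{e,z\}$ and satisfy
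$$c'_e\le c_e,\qquad c'_z\ge c_z,\qquad c'_z>1-c_e.$$
The last inequality holds because the new place of $z$ is to the right of the old place
of $e$.

Suppose that $z$ wins at $c'$, and consider the profile $(c'_e,c_{-e})$. If $e$ raises
his bid to $c_e$, the profile becomes $c$ and he wins. If instead $z$ raises his bid to
$c'_z$, the profile becomes $c'$ and he wins. By Observation \ref{obs}, at
$(c'_e,c_{-e})$ the two are paid at least $c_e+c'_z>1$, which violates the budget.
\end{proof}

Let $\pi^e$ be the pattern obtained from $\pi$ by removing the bar of $e$ and moving him
to the left end.

\begin{lemma}\label{lem:alone}
Suppose that an expensive seller $e$ wins in $\pi$, and that every cheap seller is either
to the right of $\bar e$ or immediately to his left. Then nobody other than $e$ wins in
$\pi^e$.
\end{lemma}
\begin{proof}
Let $z$ be cheap in $\pi$. If $z$ is to the right of $\bar e$, then $\pi^e$ is an
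$(e,z)$-shift in which $z$ stays put. Otherwise it is one in which $z$ moves just past
$\bar e$. So $z$ loses by Lemma \ref{lem:shift}.

Now choose tags for $\pi$ and $\pi^e$ that agree outside $e$. By Observation \ref{obs},
seller $e$ is paid at least $3/4$ in $\pi^e$. Hence no expensive seller wins there.
\end{proof}

\subsection{Sellers with one unit}

\begin{theorem}\label{thm:knapsack}
No deterministic mechanism is a $\rho$-approximation for knapsack with $\rho<2.606$. This
holds with eight sellers, even if all costs are known to lie in $(0,1)$.
\end{theorem}
\begin{proof}
Let $\beta=1.606$ and $\alpha=1+\beta$. There are two {\em small} sellers $x$ and $y$,
each of value $\gamma=62266$, and six sellers $0,\dots,5$ with the values $b_j$ below.
We also put $b_6=\gamma$.
\begin{center}
\begin{tabular}{c|cccccc}
$j$&0&1&2&3&4&5\\\hline
$b_j$&100000&98334&95659&91363&84463&75000\\
$\beta b_j$&160600&157924.404&153628.354&146728.978&135647.578&120450\\
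$b_{j+1}+\gamma$&160600&157925&153629&146729&137266&124532
\end{tabular}
\end{center}
The values $b_j$ decrease, and they satisfy
\begin{align}
b_0+\gamma&\ge\alpha\gamma,\label{eq:small}\\
b_j+b_{j+1}+\gamma&\ge\alpha b_j&&(0\le j\le5),\label{eq:next}\\
b_j+2\gamma&\ge\alpha b_{j+2}&&(j=2,3),\label{eq:skip}\\
3\gamma&\ge\beta b_0.\label{eq:three}
\end{align}
Indeed, \eqref{eq:small} says $100000\ge\beta\gamma=99999.196$, and \eqref{eq:next} is
shown in the table. Inequality \eqref{eq:skip} says $220191\ge220110.578$ and
$215895\ge195450$, and \eqref{eq:three} says $186798\ge160600$.

Assume that the mechanism has ratio below $\alpha$. Then in every pattern somebody wins,
and the winners are worth strictly more than $\OPT/\alpha$.

For $(z,w)=(x,y)$ and for $(z,w)=(y,x)$, consider the patterns
$$\pi_1=z\ \bar0\ \bar1\ \bar2\ \bar3\ \bar4\ \bar5\ \bar w
\qquad\mbox{and}\qquad
\pi_2=\bar0\ z\ \bar1\ \bar2\ \bar3\ \bar4\ \bar5\ \bar w.$$

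\begin{claim}
For at least one of the two choices of $(z,w)$, seller $w$ loses in both patterns.
\end{claim}
\begin{proof}
Otherwise, for some $p,q\in\{1,2\}$, seller $y$ wins in $\pi_p$ under the first choice
and seller $x$ wins in $\pi_q$ under the second. Take tags
$s_1<t_0<s_2<t_1<\dots<t_6$ from $T$. Consider the profile with $c_x=s_p$, $c_y=s_q$,
and $c_j=1-t_j$ for $0\le j\le5$. Each small seller wins if he alone raises his bid to
$1-t_6$. By Observation \ref{obs} both are paid at least $3/4$, which violates the budget.
\end{proof}

Fix such a choice, and give seller $w$ the name $6$.

\begin{claim}
Some seller $j\in\{2,3,4,5\}$ wins in $\pi_1$ or in $\pi_2$.
\end{claim}
\begin{proof}
Suppose not. In $\pi_1$ the set $\{z,0\}$ is affordable, so by \eqref{eq:small} buying
only from $z$ is not enough. Hence $0$ or $1$ wins in $\pi_1$. The pattern $\pi_2$ is
both a $(0,z)$-shift and a $(1,z)$-shift of $\pi_1$, so $z$ loses in $\pi_2$ by Lemma
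\ref{lem:shift}.

Therefore some $e\in\{0,1\}$ wins in $\pi_2$. By Lemma \ref{lem:alone}, the mechanism
gets at most $b_e$ in $\pi_2^e$. But $\{e,z,e+1\}$ is affordable there, and by
\eqref{eq:next} it is worth at least $\alpha b_e$. This is a contradiction.
\end{proof}

Fix such a $j$. Consider two patterns in which exactly $z$ and $j$ are cheap:
\begin{align*}
\sigma&=\bar0\ \cdots\ \overline{j-1}\ \ z\ \ j\ \ \overline{j+1}\ \cdots\ \bar6,\\
\tau&=\bar0\ \cdots\ \overline{j-1}\ \ z\ \ \overline{j+1}\ \cdots\ \bar5\ \ j\ \ \bar6.
\end{align*}
That is, $\tau$ comes from $\sigma$ by moving $j$ to the place just before $\bar6$. The
two coincide when $j=5$.

\begin{claim}
Both $z$ and $j$ lose in $\tau$.
\end{claim}
\begin{proof}
Each of $\sigma$ and $\tau$ is a $(j,z)$-shift of both $\pi_1$ and $\pi_2$: move $z$ just
past $\bar j$, and then make $j$ cheap. So $z$ loses in $\sigma$ and in $\tau$.

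In $\sigma$ the set $\{z,j,j+1\}$ is affordable, so by \eqref{eq:next} buying only from
$j$ is not enough. Hence some expensive seller $h$ wins in $\sigma$. In passing from
$\sigma$ to $\tau$, seller $j$ moves zero or more places to the right. He ends up to the
right of $\bar h$ if $h\le5$, and immediately to the left of $\bar h$ if $h=6$. In both
cases $\tau$ is an $(h,j)$-shift of $\sigma$, so $j$ loses in $\tau$.
\end{proof}

Thus $\tau$ has exactly one winner $e$, who is expensive. The set $\{z,j,6\}$ is
affordable in $\tau$ and is worth $b_j+2\gamma\ge3\gamma$. There are three cases.
\begin{itemize}
\item If $e=6$, then $\OPT\ge3\gamma\ge\alpha b_e$ in $\tau$.
\item If $j+2\le e\le5$, then $j\in\{2,3\}$. By \eqref{eq:skip},
$\OPT\ge\alpha b_{j+2}\ge\alpha b_e$ in $\tau$.
\item Otherwise $e<j$ or $e=j+1\le5$. Then $j$ is to the right of $\bar e$, and $z$ is to
the right of $\bar e$ or immediately to his left. By Lemma \ref{lem:alone}, the mechanism
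gets at most $b_e$ in $\tau^e$. There $\{e,z,j,6\}$ is affordable, so by \eqref{eq:three}
we have $\OPT\ge b_e+3\gamma\ge\alpha b_e$.
\end{itemize}
Each case contradicts the assumed ratio, and Theorem \ref{thm:knapsack} follows.
\end{proof}

\begin{remark}
The bound holds for every class that contains the additive valuations, such as the
sub-modular, XOS and sub-additive ones.
\end{remark}

\begin{remark}
Four sellers are enough to rule out $1+\sqrt2$. Keep only $0,1,x,y$, with $b_0=1000$,
$b_1=863$ and $b_2=\gamma=657$. For $\alpha=2.52$, inequality \eqref{eq:small} holds and
so does \eqref{eq:next} for $j=0,1$. With $w$ named $2$, the proofs of the first two
claims already give a contradiction.
\end{remark}

\subsection{Sellers with $k$ units}

\begin{theorem}\label{thm:k}
For every $k\ge1$, no deterministic mechanism is a $\rho$-approximation with $\rho<k+1$
for bounded knapsack with $k$ units per seller.
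\end{theorem}
\begin{proof}
Suppose otherwise. Choose $q\in(0,1)$ with $\rho<k+q$, and $L$ with $q^L\le1/(k+1)$.
Seller $i\in\{0,\dots,L\}$ has $k$ units, each of value $q^i$. His cost is $1-t_i$, where
$t_i=(2k)^{i-L}/4$. All costs are at least $3/4$, so the mechanism buys exactly one unit,
from some seller $j$. Since $\OPT=1$, we have $j<L$.

Now lower the cost of $j$ to $2t_j$. By Observation \ref{obs} he sells $a\ge1$ units and
is paid at least $1-t_j+2t_j(a-1)$. Hence $a=1$ and nobody else wins. But all $k$ of his
units cost $t_{j+1}$, so they are affordable together with a unit of seller $j+1$. The
ratio is at least $(kq^j+q^{j+1})/q^j=k+q>\rho$, a contradiction.
\end{proof}

\section{An almost optimal mechanism for concave additive valuations}\label{sec:add}

Our mechanism chooses between two plans. The first spends the whole budget on the most
valuable unit. It misses the other $k-1$ units of that seller, at most one further unit
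that costs more than $1/2$, and the units of the low-cost sellers. So its ratio is close
to $k+1$ when the low-cost sellers have little to offer. The second plan buys only from
the low-cost sellers and gets an $\Omega(1/\log k)$ fraction of what they offer. Since we
may lose a factor of $k$, we can switch to it very early.

\paragraph{Notation.}
Let $C=\{i:c_i\le1/2\}$ and $u=\max_{i\in C}V(e_i)$, with $u=0$ if $C$ is empty. Let
$H_k=\sum_{s\le k}1/s$. Ties between sellers are broken by index.

\begin{definition}\label{def:sub}
A {\em subroutine with loss $R$} consists of an allocation rule $G$ and an estimate
$U(S)$ for each $S\subseteq C$, with the following properties.
\begin{enumerate}
\item[(a)] $G$ is monotone, buys only from $C$, and has total threshold payment at most
$1/2$.
\item[(b)] $U(S)$ depends only on $S$ and the costs in $S$, and does not decrease when $S$
grows or a cost falls. Also $U(\emptyset)=0$ and $U(S)\ge\OPT(S)$.
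\item[(c)] $U(C)\le R\cdot\max\{V(G(c)),u\}$.
\end{enumerate}
\end{definition}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}Mechanism $M_{Det}$, given a subroutine $(G,U)$ and $\delta>0$\end{center}
\begin{enumerate}
\item If all costs exceed $1$, buy nothing. Otherwise let $i^*$ maximize $V(e_i)$ among
the sellers with $c_i\le1$, and let $v^*=V(e_{i^*})$.
\item If $U(C\setminus\{i^*\})\le\delta v^*$, output $e_{i^*}$ and stop.
\item Let $i^\circ$ maximize $V(e_i)$ over $C$. Output the coordinate-wise maximum of
$G(c)$ and $e_{i^\circ}$.
\end{enumerate}
\end{minipage}}
\end{center}

For concave additive valuations we use the greedy rule of \cite{CC14} with a reduced
budget.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}Subroutine $G_{Add}$\end{center}
\begin{enumerate}
\item Let $b=\frac1{2(1+H_k)}$. List the pairs $(i,s)$ with $i\in C$ and $v_{is}>0$ in
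increasing order of $c_i/v_{is}$, breaking ties by $i$ and then by $s$.
\item Buy the pair $(i,s)$ if $c_i/v_{is}\le b/W_{is}$, where $W_{is}$ is the total value
of the list up to and including $(i,s)$.
\end{enumerate}
The estimate $U(S)$ is the fractional knapsack optimum over the units of $S$, with
budget $1$.
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:add}
Let $R=4H_k+5$, suppose that $k+1>R$, and let $\delta=R/(k+1-R)$. With subroutine
$G_{Add}$, mechanism $M_{Det}$ runs in polynomial time and is a
$(k+1+\delta)$-approximation for concave additive valuations.
\end{theorem}

The proof is in Appendix \ref{app:add}.

\section{A mechanism for sub-additive valuations}\label{sec:sub}

Only the subroutine has to change. For an allocation $A$ and $t\in[0,1]$, let $A^t$ be
the random allocation in which each seller independently keeps his $a_i$ units with
probability $t$ and has none otherwise. Define
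$$f(A)=\int_0^1\mathbb E\,V(A^t)\,dt.$$

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\begin{center}Subroutine $G_{Sub}$\end{center}
Let $K=\lceil4\ln(k+1)\rceil$. If $u=0$, buy nothing. Otherwise, among the allocations
that use only $C$, output the lexicographically first one that maximizes
$$\ln\big(u+f(A)\big)-K\,c(A).$$
The estimate is $U(S)=\OPT(S)$.
\end{minipage}}
\end{center}

\begin{theorem}\label{thm:sub}
Let $R=10K$, suppose that $k+1>R$, and let $\delta=R/(k+1-R)$. With subroutine $G_{Sub}$,
mechanism $M_{Det}$ is a $(k+1+\delta)$-approximation for sub-additive valuations.
\end{theorem}

The proof is in Appendix \ref{app:sub}. We make no claim about the running time. Together
with Theorem \ref{thm:k}, this gives the following.

\begin{corollary}
For every class of valuations between bounded knapsack and sub-additive, the optimal
deterministic ratio with at most $k$ units per seller lies between $k+1$ and
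$k+1+O(\frac{\log k}{k})$ as $k\to\infty$.
\end{corollary}

\appendix

\section{Proof of Theorem \ref{thm:add}}\label{app:add}

The proof consists of three lemmas. The first is also used for Theorem \ref{thm:sub}.

\begin{lemma}\label{lem:det}
Let $V$ be sub-additive, let $(G,U)$ be a subroutine with loss $R<k+1$, and let
$\delta=R/(k+1-R)$. Then $M_{Det}$ is a $(k+1+\delta)$-approximation.
\end{lemma}
\begin{proof}
{\em Monotonicity.} Let a winner $i$ lower his cost. This does not change $i^*$. If he
won in Step 2, then $i=i^*$ and the test in that step does not involve his cost, so the
outcome is the same. If he won in Step 3, then $C$ and $i^\circ$ are unchanged and
$U(C\setminus\{i^*\})$ does not decrease. So Step 3 is reached again, and by the
monotonicity of $G$ he sells at least as much as before. Thus threshold payments make the
mechanism truthful and individually rational.

{\em Budget.} In Step 2 one unit is bought, and its threshold is at most $1$. Suppose that
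$i$ wins in Step 3, raises his bid, and still wins. His bid is then at most $1$, so $i^*$
is unchanged. He cannot now win in Step 2, since that requires $i=i^*$, in which case the
test fails as before. So he still wins in Step 3, with the same $C$ and $i^\circ$.
It follows that the first unit of $i^\circ$ has threshold at most $1/2$. Every other unit
bought is bought by $G$, and its threshold is at most its threshold under $G$. By (a) the
total is at most $1$.

{\em Value.} An affordable allocation has at most one unit from outside $C$, and that
unit is worth at most $v^*$. If the mechanism stops in Step 2, split an optimal allocation
into the units of $i^*$, the other units from outside $C$, and the rest. Sub-additivity
gives
$$\OPT\le kv^*+v^*+U(C\setminus\{i^*\})\le(k+1+\delta)v^*.$$
Otherwise $U(C)>\delta v^*$, and the output $A$ satisfies $V(A)\ge\max\{V(G(c)),u\}$.
By (c),
$$\OPT\le v^*+U(C)\le(1+1/\delta)R\,V(A)=(k+1)V(A).$$
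Thus Lemma \ref{lem:det} holds.
\end{proof}

\begin{lemma}\label{lem:greedy}
$G_{Add}$ is a subroutine with loss $4H_k+5$.
\end{lemma}
\begin{proof}
Property (b) is immediate. Along the list $c_i/v_{is}$ does not decrease and $b/W_{is}$
decreases, so the pairs bought form a prefix. By concavity, each seller's pairs appear in
the order of $s$. When $c_i$ falls, neither $c_i/v_{is}$ nor $W_{is}$ increases, so the
rule is monotone.

Let $W$ be the value bought and $W_i$ the part bought from seller $i$. Every pair bought
has cost-to-value ratio at most $b/W$. Fix such a pair $(i,s)$ and put
$$D=W-W_i+v_{i1}+\dots+v_{is}\le W.$$
If $i$ bids more than $bv_{is}/D$ and remains in $C$, the ratio of $(i,s)$ exceeds
$b/D\ge b/W$. The pair then comes after all pairs previously bought from other sellers.
So the new $W_{is}$ is at least $D$, and the pair is not bought. Its threshold is
therefore at most $bv_{is}/D$.

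If $W_i\le W/2$, then $D\ge W/2$, and seller $i$ is paid at most $2bW_i/W$. If this holds
for all sellers, the total is at most $2b\le1/2$. Otherwise exactly one seller has
$W_i>W/2$. Since $D\ge sv_{is}$, his $s$-th threshold is at most $b/s$, and he is paid at
most $bH_k$. The others together are paid at most $b$. The total is at most
$b(1+H_k)=1/2$, which proves (a).

The first pair not bought, if there is one, has value at most $u$. So its ratio exceeds
$b/(W+u)$, and so does the ratio of every later pair. A budget of $1$ buys fractional
value at most $(W+u)/b$ from these pairs. Hence
$$U(C)\le W+(W+u)/b\le(1+2/b)\max\{W,u\}.$$
Since $1+2/b=4H_k+5$, this proves (c).
\end{proof}

\begin{lemma}\label{lem:time}
With subroutine $G_{Add}$, mechanism $M_{Det}$ runs in polynomial time.
\end{lemma}
\begin{proof}
The allocation is found by sorting, so only the thresholds need an argument. Fix
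$c_{-i}$. Cut the range of $c_i$ at $1/2$, at $1$, at the points where two pairs exchange
places in the list, and at the points where a prefix of the list for
$C\setminus\{i^*\}$ costs exactly $1$. This gives polynomially many intervals. On each of
them, every test of $G_{Add}$ is linear in $c_i$, and $U(C\setminus\{i^*\})$ has the form
$p+qc_i$ or $p+q/c_i$ with known coefficients. So all points at which the allocation can
change are found by solving linear equations. Evaluating the rule between consecutive
points gives the thresholds.
\end{proof}

Lemmas \ref{lem:det}--\ref{lem:time} together prove Theorem \ref{thm:add}.

\section{Proof of Theorem \ref{thm:sub}}\label{app:sub}

Let $A_{-i}$ be $A$ without the units of seller $i$, and let
$d_i=f(A)-f(A_{-i})\ge0$. The next lemma is the smoothing idea of \cite{ABLMVZ26},
applied to whole sellers. We include its proof.

\begin{lemma}\label{lem:smooth}
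For every allocation $A$ we have $V(A)/2\le f(A)\le V(A)$, $\sum_id_i\le f(A)$, and
$d_i\le kV(e_i)$ for each $i$.
\end{lemma}
\begin{proof}
Let $g(t)=\mathbb E\,V(A^t)$. Monotonicity gives $g(t)\le V(A)$. The allocation $A-A^t$
is distributed as $A^{1-t}$, so sub-additivity gives $g(t)+g(1-t)\ge V(A)$. Integrating
these proves the first statement.

Let $\Delta_i(t)$ be the expected gain from adding $a_ie_i$ to $(A_{-i})^t$. Then
$d_i=\int_0^1t\Delta_i(t)\,dt$. The expectation defining $g$ is multilinear in the
sellers' probabilities, so $g'(t)=\sum_i\Delta_i(t)$. Integration by parts gives
$$\sum_id_i=\int_0^1tg'(t)\,dt=V(A)-f(A)\le f(A).$$
Finally, $\Delta_i(t)\le V(a_ie_i)\le kV(e_i)$ by sub-additivity.
\end{proof}

\begin{lemma}\label{lem:gsub}
$G_{Sub}$ is a subroutine with loss $10K$.
\end{lemma}
\begin{proof}
Property (b) is immediate. While a seller of $C$ varies his bid in $[0,1/2]$, both $C$
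and $u$ stay fixed, and above $1/2$ he sells nothing. If $u=0$, then nothing is bought
and $\OPT(C)=0$. So assume $u>0$, and let $A=G_{Sub}(c)$.

Fix $i\in C$, and let $\Psi(t)$ be the maximum of the objective when $i$ bids
$t\le1/2$. It is a maximum of finitely many affine functions of $t$, and
$-Ka_i(t,c_{-i})$ is a subgradient at $t$. By convexity the rule is monotone, and by
\eqref{eq:pay} seller $i$ is paid $c_ia_i+(\Psi(c_i)-\Psi(1/2))/K$. Since $\Psi(1/2)$ is
at least the objective value of $A_{-i}$, this payment is at most
$$\frac1K\ln\frac{u+f(A)}{u+f(A_{-i})}=\frac1K\ln\frac1{1-x_i},
\qquad\mbox{where }x_i=\frac{d_i}{u+f(A)}.$$
By Lemma \ref{lem:smooth}, $\sum_ix_i\le1$ and $x_i\le d_i/(u+d_i)\le k/(k+1)$. On
$[0,\frac k{k+1}]$, the convex function $\ln\frac1{1-x}$ lies below its chord
$x\cdot\frac{k+1}k\ln(k+1)$. So the total payment is at most $2\ln(k+1)/K\le1/2$, which
proves (a).

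For (c), let $M=\max\{V(A),u\}$. Suppose that $O$ uses only $C$ and $c(O)\le1/K$. By the
choice of $A$ we have $\ln(u+f(A))\ge\ln(u+f(O))-1$. With Lemma \ref{lem:smooth}, and
writing $\mathrm e$ for the base of the natural logarithm, this gives
$$V(O)\le2f(O)\le2\mathrm e\,V(A)+2(\mathrm e-1)u\le9M.$$

Now lay out the units of an optimal allocation on $C$ as consecutive intervals in $[0,1]$,
each as long as its cost. At most $K-1$ of them contain a multiple of $1/K$ in their
interior, and each of these is worth at most $u$. The others fall into $K$ groups, each of
cost at most $1/K$. By sub-additivity,
$$\OPT(C)\le(K-1)u+9KM\le10KM,$$
which proves (c).
\end{proof}

Lemmas \ref{lem:det} and \ref{lem:gsub} together prove Theorem \ref{thm:sub}.

\end{document}
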